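\documentclass[11pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools,mathrsfs}
\usepackage{geometry}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue,urlcolor=blue]{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\Haus}{\mathscr{H}^{n-1}}
\DeclareMathOperator{\Per}{Per}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Div}{div}

\begin{document}

\title[Nonlocal free boundary equations via calibrations]{The Euler--Lagrange equation of nonlocal free boundary minimal surfaces via calibrations}
\author{Claude}
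\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the first variation formula of Badran, Dipierro and Valdinoci for the nonlocal perimeter in a domain, under flows tangent to the boundary of the domain. The increment of the perimeter is trapped between two linear expressions, which agree to first order. The kernel is neither regularised nor differentiated, and it only needs to be measurable.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\subsection{The free boundary problem for the nonlocal perimeter}

A soap film whose edge can slide along the wall of a container has zero mean curvature and meets the wall at a right angle. Both properties come from the first variation of the area under deformations that preserve the container. The variational study of such surfaces goes back to Courant~\cite{Cou40}.

\medskip

In the nonlocal theory initiated by Caffarelli, Roquejoffre and Savin~\cite{CRS10}, the area is replaced by an interaction between a set~$E\subset\R^n$ and its complement~$E^c$. Given a container~$\Omega\subset\R^n$ and an even kernel~$K\ge0$, one sets
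\begin{equation}\label{eq: per}
\Per_K(E;\Omega)\coloneqq\int_E\int_{E^c}w(x,y)K(x-y)\,dy\,dx,
\qquad w(x,y)\coloneqq1-\chi_{\Omega^c}(x)\chi_{\Omega^c}(y).
\end{equation}
Thus a pair of points is counted when at least one of them lies in~$\Omega$. The fractional perimeter corresponds to a multiple of~$|z|^{-n-s}$, with~$s\in(0,1)$.

\medskip

Badran, Dipierro and Valdinoci~\cite{BDV25} defined \emph{nonlocal free boundary minimal surfaces} as the critical points of the fractional perimeter under flows tangent to~$\partial\Omega$. Their results on the limit~$s\nearrow1$, on volume constraints and on stickiness all start from the first variation formula in~\cite[Theorem~1.2]{BDV25}. The purpose of this note is to give a simpler proof of that formula.

\subsection{The first variation formula}

Throughout, $s\in(0,1)$ and~$K\colon\R^n\setminus\{0\}\to\R$ is a Borel function such that
\begin{equation}\label{eq: kernel}
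0\le K(z)=K(-z)\le C_K|z|^{-n-s}.
\end{equation}
A set is of class~$C^1$, or~$C^{1,\alpha}$, if near each boundary point it is the subgraph, in some direction, of a function of that class. We take such sets to be open, which affects none of the integrals below, and we write~$\nu$ for the outer unit normal.

The formula involves the nonlocal mean curvature
\[
\cH^K_E(p)\coloneqq\lim_{r\searrow0}\int_{\R^n\setminus B_r(p)}\big(\chi_{E^c}(y)-\chi_E(y)\big)K(p-y)\,dy,\qquad p\in\partial E\cap\Omega,
\]
and its exterior counterpart
\[
\cA^K_{E,\Omega}(p)\coloneqq\int_\Omega\big(\chi_{E^c}(y)-\chi_E(y)\big)K(p-y)\,dy,\qquad p\in\partial E\setminus\overline\Omega.
\]

\begin{theorem}\label{thm: main}
Let~$0<s<\alpha\le1$ and let~$K$ satisfy~\eqref{eq: kernel}. Let~$\Omega$ be of class~$C^1$ and~$E$ of class~$C^{1,\alpha}$, with~$\Per_K(E;\Omega)<+\infty$ and
\begin{equation}\label{eq: transv}
|\nu_{\partial E}\cdot\nu_{\partial\Omega}|<1\quad\text{on }\partial E\cap\partial\Omega.
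\end{equation}
Let~$\Phi_t$ be the flow of a field~$\X\in C^\infty_c(\R^n,\R^n)$ which is tangent to~$\partial\Omega$ at every point of~$\partial\Omega$.

Then~$t\mapsto\Per_K(\Phi_t(E);\Omega)$ is differentiable at~$t=0$, and
\begin{equation}\label{eq: main}
\begin{split}
&\frac{d}{dt}\Big|_{t=0}\Per_K(\Phi_t(E);\Omega)\\
&\qquad=\int_{\partial E\cap\Omega}\cH^K_E\;\X\cdot\nu_{\partial E}\,d\Haus
+\int_{\partial E\cap\Omega^c}\cA^K_{E,\Omega}\;\X\cdot\nu_{\partial E}\,d\Haus,
\end{split}
\end{equation}
where both integrals converge absolutely.
\end{theorem}

This contains~\cite[Theorem~1.2]{BDV25}, where~$K$ is also assumed to be~$C^1$ away from the origin and~\eqref{eq: transv} to hold uniformly. Neither~$E$ nor~$\Omega$ needs to be bounded. The finiteness of the perimeter, implicit in~\cite{BDV25}, only serves to give a meaning to the left-hand side of~\eqref{eq: main}, see Remark~\ref{rem: infinite}.

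\medskip

The proof in~\cite{BDV25} adapts the method of Figalli, Fusco, Maggi, Millot and Morini~\cite[Theorem~6.1]{FFMMM15}. The kernel is cut off smoothly, and three interaction terms are differentiated and integrated by parts. The cut-off is then removed, uniformly in~$t$, by two separate arguments: one inside~$\Omega$, which relies on~\cite[Proposition~6.3]{FFMMM15}, and one outside, which uses a tubular neighbourhood of~$\partial\Omega$. We replace this scheme with a convexity inequality.

\subsection{A two-sided bound for the increment of the perimeter}

Given a continuous function~$\phi\colon\R^n\to\R$, and with~$\sgn0\coloneqq0$, let
\begin{gather*}
\zeta_\phi(x,y)\coloneqq w(x,y)\sgn\big(\phi(y)-\phi(x)\big),\qquad
b_\phi(x,z)\coloneqq\frac{\zeta_\phi(x,x+z)+\zeta_\phi(x,x-z)}2,\\
h_\phi(x)\coloneqq\int_{\R^n}b_\phi(x,z)K(z)\,dz.
\end{gather*}
We set~$h_\phi(x)\coloneqq0$ if the last integral is not absolutely convergent. The function~$h_\phi$ plays the role of~$\cH^K$ inside~$\Omega$, and of~$\cA^K$ outside, for the level set of~$\phi$ through~$x$. It is a subgradient of the perimeter, in the following sense.

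\begin{lemma}\label{lem: cal}
Let~$E=\{\phi<0\}$ and let~$F$ be a Borel set. Suppose that the symmetric difference~$E\triangle F$ is bounded and that
\begin{equation}\label{eq: fubini}
\int_{E\triangle F}\int_{\R^n}|b_\phi(x,z)|K(z)\,dz\,dx<+\infty.
\end{equation}
Then
\[
\Per_K(F;\Omega)\ge\Per_K(E;\Omega)+\int_{\R^n}(\chi_F-\chi_E)\,h_\phi\,dx.
\]
\end{lemma}

The idea is to use this inequality twice. The set~$E_t\coloneqq\Phi_t(E)$ equals~$\{\phi_t<0\}$, with~$\phi_t\coloneqq\phi\circ\Phi_{-t}$, so the roles of~$E$ and~$E_t$ can be exchanged. This gives
\begin{equation}\label{eq: sandwich}
\int_{\R^n}(\chi_{E_t}-\chi_E)\,h_{\phi_0}\,dx
\le\Per_K(E_t;\Omega)-\Per_K(E;\Omega)
\le\int_{\R^n}(\chi_{E_t}-\chi_E)\,h_{\phi_t}\,dx.
\end{equation}
The outer terms are integrals over the thin layer swept by~$\partial E$. After division by~$t$, both converge to the right-hand side of~\eqref{eq: main}.

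\medskip

Lemma~\ref{lem: cal} is the calibration inequality of Cabr\'e~\cite[Section~2]{Cab20}, written for competitors that may differ from~$E$ outside~$\Omega$ as well. He used it to prove minimality, and to give a simple proof that minimisers are viscosity solutions. Nonlocal calibrations were introduced independently by Pagliari~\cite{Pag20}. Closely related inequalities, and their link with first variations, appear in the earlier work of Chambolle, Morini and Ponsiglione~\cite[Section~4]{CMP15}. That framework is used in~\cite[Theorem~3.7]{CGL23} to treat nonsmooth kernels when~$\Omega=\R^n$ and~$\partial E$ is compact and of class~$C^2$.

The other ingredients are Reynolds' transport formula, the usual cancellation between~$z$ and~$-z$ in the nonlocal curvature (see e.g.~\cite{Imb09,CGL23}) and, as in~\cite{BDV25}, the local integrability of~$\dist(\cdot,\partial\Omega)^{-s}$ on~$\partial E$. Our contribution is the derivation of~\eqref{eq: main} from~\eqref{eq: sandwich}. No result of these papers is assumed.

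\medskip

Lemma~\ref{lem: cal} is proved in Section~\ref{sec: cal} and Theorem~\ref{thm: main} in Section~\ref{sec: main}.

\section{The calibration inequality and proof of Lemma~\ref{lem: cal}}\label{sec: cal}

For a Borel set~$F$, let~$e_F(x,y)\coloneqq w(x,y)|\chi_F(x)-\chi_F(y)|$. Since~$w$ is symmetric and~$K$ is even, \eqref{eq: per} can be written as
\begin{equation}\label{eq: per z}
\Per_K(F;\Omega)=\frac12\int_{\R^n}K(z)\int_{\R^n}e_F(x,x+z)\,dx\,dz.
\end{equation}
We argue for fixed~$z$, so that the singularity of~$K$ plays no role.

\begin{proof}[Proof of Lemma~\ref{lem: cal}]
Since~$|\zeta_\phi|\le w$, we have
\[
e_F(x,y)\ge\zeta_\phi(x,y)\big(\chi_F(x)-\chi_F(y)\big).
\]
Equality holds when~$F$ is replaced by~$E$, because~$\phi$ is strictly smaller at points of~$E$ than at points of~$E^c$. Hence, with~$v\coloneqq\chi_F-\chi_E$, for every~$z$,
\begin{equation}\label{eq: fixed z}
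\begin{split}
\int_{\R^n}(e_F-e_E)(x,x+z)\,dx
&\ge\int_{\R^n}\zeta_\phi(x,x+z)\big(v(x)-v(x+z)\big)\,dx\\
&=2\int_{\R^n}v(x)\,b_\phi(x,z)\,dx.
\end{split}
\end{equation}
All the integrands are bounded and have bounded support. In the last step we replaced~$x$ by~$x-z$ in the term containing~$v(x+z)$, and used that~$\zeta_\phi(x-z,x)=-\zeta_\phi(x,x-z)$.

Now add~$\int e_E(x,x+z)\,dx$ to both sides, multiply by~$K(z)/2$ and integrate in~$z$. The claim follows from~\eqref{eq: per z} and Fubini's Theorem, which applies by~\eqref{eq: fubini}.
\end{proof}

\section{The limit of the two-sided bound and proof of Theorem~\ref{thm: main}}\label{sec: main}

We work under the assumptions of Theorem~\ref{thm: main} and set
\[
\Sigma\coloneqq\partial E\cap\spt\X,\quad
\xi\coloneqq\X\cdot\nu_{\partial E},\quad
J_t\coloneqq\det D\Phi_t,\quad
d(x)\coloneqq\min\{1,\dist(x,\partial\Omega)\}.
\]
The set~$\Sigma$ is compact and carries the finite measure~$\Haus$.

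We fix~$\phi\in C^{1,\alpha}_{\rm loc}(\R^n)$ with~$\phi<0$ in~$E$, $\phi>0$ outside~$\overline E$ and~$\nabla\phi\ne0$ on~$\partial E$. To obtain it, take the function~$x_n-\gamma(x')$ in each neighbourhood where~$E$ is a subgraph~$\{x_n<\gamma(x')\}$, the constant~$-1$ in~$E$ and the constant~$1$ outside~$\overline E$, and glue them with a smooth, locally finite partition of unity. The gradient of the result is nonzero on~$\partial E$, since there each function~$x_n-\gamma(x')$ vanishes and its gradient is a positive multiple of~$\nu_{\partial E}$.

We write~$\zeta_t$, $b_t$ and~$h_t$ for the objects associated with~$\phi_t=\phi\circ\Phi_{-t}$. The following estimate covers the inside and the outside of~$\Omega$ at once.

\begin{lemma}\label{lem: curv}
There exist a neighbourhood~$U$ of~$\Sigma$ and~$t_0$, $C>0$ such that
\begin{equation}\label{eq: bound}
\int_{\R^n}|b_t(x,z)|K(z)\,dz\le C\,d(x)^{-s}\qquad\text{for }x\in U\setminus\partial\Omega\text{ and }|t|\le t_0.
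\end{equation}
Moreover, for every~$p\in\Sigma\setminus\partial\Omega$,
\begin{equation}\label{eq: cont}
\lim_{(t,x)\to(0,p)}h_t(x)=h_0(p)=
\begin{cases}
\cH^K_E(p)&\text{if }p\in\Omega,\\
\cA^K_{E,\Omega}(p)&\text{if }p\notin\overline\Omega.
\end{cases}
\end{equation}
\end{lemma}

\begin{proof}
By compactness, there are a bounded neighbourhood~$U$ of~$\Sigma$ and~$t_0$, $M>0$ such that, for~$x\in U$, $|t|\le t_0$ and~$|z|\le1$,
\[
|\nabla\phi_t(x)|\ge1/M\qquad\text{and}\qquad
|\phi_t(x+z)-\phi_t(x)-\nabla\phi_t(x)\cdot z|\le M|z|^{1+\alpha}.
\]
Let~$|z|=\rho<d(x)$. The points~$x\pm z$ lie in a ball that does not meet~$\partial\Omega$, so~$w(x,x+z)=w(x,x-z)$. If~$|\nabla\phi_t(x)\cdot z|>M\rho^{1+\alpha}$, the two increments~$\phi_t(x\pm z)-\phi_t(x)$ have opposite signs, and thus~$b_t(x,z)=0$. The remaining points~$z\in\partial B_\rho$ lie within distance~$M^2\rho^{1+\alpha}$ of a hyperplane through the origin, so they form a set of area at most~$C\rho^{n-1+\alpha}$. Since~$|b_t|\le1$ and~$\alpha>s$, it follows from~\eqref{eq: kernel} that
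\begin{equation}\label{eq: small z}
\int_{B_r}|b_t(x,z)|K(z)\,dz\le C\int_0^r\rho^{\alpha-s-1}\,d\rho\le Cr^{\alpha-s}\qquad\text{for }0<r\le d(x).
\end{equation}
As~$\int_{B_r^c}K\le Cr^{-s}$, the choice~$r=d(x)$ gives~\eqref{eq: bound}.

Now fix~$p\in\Sigma\setminus\partial\Omega$ and~$0<r<d(p)$. By~\eqref{eq: small z} and the evenness of~$K$, for~$(t,x)$ near~$(0,p)$,
\begin{equation}\label{eq: pv}
\bigg|h_t(x)-\int_{B_r^c}\zeta_t(x,x+z)K(z)\,dz\bigg|\le Cr^{\alpha-s}.
\end{equation}
If~$p+z$ is outside the Lebesgue null set~$\partial E\cup\partial\Omega$, then, as~$(t,x)\to(0,p)$,
\[
\zeta_t(x,x+z)\longrightarrow\zeta_0(p,p+z)=w(p,p+z)\,(\chi_{E^c}-\chi_E)(p+z).
\]
So the integral in~\eqref{eq: pv} is continuous at~$(0,p)$, by dominated convergence. Therefore $\limsup|h_t(x)-h_0(p)|\le2Cr^{\alpha-s}$, and sending~$r\searrow0$ proves the first equality in~\eqref{eq: cont}. For the second, send~$r\searrow0$ in~\eqref{eq: pv} at~$(t,x)=(0,p)$, noting that~$w(p,\cdot)=1$ if~$p\in\Omega$ and~$w(p,\cdot)=\chi_\Omega$ otherwise.
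\end{proof}

Next, we recall the transport formula, in a form that allows unbounded integrands.

\begin{lemma}\label{lem: transport}
Let~$t\neq0$ and let~$f\colon\R^n\to[-\infty,+\infty]$ be a Borel function such that $(\theta,p)\mapsto f(\Phi_{\theta t}(p))$ is integrable on~$[0,1]\times\Sigma$. Then~$f$ is integrable on~$E_t\triangle E$, and
\begin{equation}\label{eq: transport}
\frac1t\int_{\R^n}(\chi_{E_t}-\chi_E)f\,dx=\int_0^1\int_\Sigma f(\Phi_{\theta t}(p))\,J_{\theta t}(p)\,\xi(p)\,d\Haus_p\,d\theta.
\end{equation}
\end{lemma}

\begin{proof}
First let~$f\in C^\infty_c(\R^n)$ and set~$f_\tau\coloneqq(f\circ\Phi_\tau)J_\tau$. The group property of the flow gives~$f_{\tau+\varepsilon}=(f_\tau\circ\Phi_\varepsilon)J_\varepsilon$, whence~$\partial_\tau f_\tau=\Div(f_\tau\X)$. By a change of variables and the Divergence Theorem,
\[
\frac{d}{d\tau}\int_{E_\tau}f\,dx=\frac{d}{d\tau}\int_Ef_\tau\,dx=\int_\Sigma f_\tau\,\xi\,d\Haus.
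\]
Integrating from~$0$ to~$t$, we obtain~\eqref{eq: transport} for all~$f\in C^\infty_c(\R^n)$.

This means that the finite signed measure~$t^{-1}(\chi_{E_t}-\chi_E)\,dx$ is the image of $\lambda\coloneqq J_{\theta t}\,\xi\,d\Haus d\theta$ under the map~$(\theta,p)\mapsto\Phi_{\theta t}(p)$. Its total variation~$|t|^{-1}\chi_{E_t\triangle E}\,dx$ is then at most the image of~$|\lambda|$. Since~$J_{\theta t}\,\xi$ is bounded, both claims follow for general~$f$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm: main}]
Transversality and tangency are used only to obtain, respectively,
\begin{equation}\label{eq: geometry}
\int_\Sigma d^{-s}\,d\Haus<+\infty\qquad\text{and}\qquad d\le C\,d\circ\Phi_\tau\quad\text{for }|\tau|\le1.
\end{equation}
For the first claim, near a point~$q\in\Sigma\cap\partial\Omega$ write~$\partial\Omega=\{g=0\}$, with~$g\in C^1$ and~$\nabla g(q)\ne0$. Then~$|g|\le Cd$ near~$q$. By~\eqref{eq: transv}, the restriction of~$g$ to~$\partial E$ has nonzero differential at~$q$, so it is one of the coordinates of a~$C^1$ chart of~$\partial E$. Since~$s<1$, the function~$|g|^{-s}$, and hence~$d^{-s}$, is integrable on~$\partial E$ near~$q$. Near every other point of the compact set~$\Sigma$, the function~$d^{-s}$ is bounded. This proves the claim, and in particular that~$\Haus(\Sigma\cap\partial\Omega)=0$.

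The second claim holds because the maps~$\Phi_{-\tau}$ are uniformly Lipschitz and preserve~$\partial\Omega$. (By tangency and Peano's Theorem in a chart, each point of~$\partial\Omega$ lies on a local integral curve of~$\X$ contained in~$\partial\Omega$. By uniqueness in~$\R^n$, no trajectory can then leave the closed set~$\partial\Omega$.)

For small~$|\tau|$ we have~$\Phi_\tau(\Sigma)\subset U$. Thus, by~\eqref{eq: bound} and~\eqref{eq: geometry}, for all small~$|\sigma|$ and~$|\tau|$,
\begin{equation}\label{eq: domination}
\int_{\R^n}|b_\sigma(\Phi_\tau(p),z)|K(z)\,dz\le C\,d(p)^{-s}\qquad\text{for }p\in\Sigma\setminus\partial\Omega,
\end{equation}
and the right-hand side is integrable on~$\Sigma$.

Let~$t\ne0$ be small and let~$\sigma\in\{0,t\}$. The set~$E_t\triangle E$ is contained in~$\spt\X$. By~\eqref{eq: domination} and Lemma~\ref{lem: transport}, the function~$x\mapsto\int|b_\sigma(x,z)|K(z)\,dz$ is integrable on this set. We can therefore apply Lemma~\ref{lem: cal} to~$E=\{\phi_0<0\}$ with competitor~$E_t$, and to~$E_t=\{\phi_t<0\}$ with competitor~$E$. This shows that~$\Per_K(E_t;\Omega)$ is finite and that~\eqref{eq: sandwich} holds.

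Divide~\eqref{eq: sandwich} by~$t$ and use~\eqref{eq: transport} with~$f=h_\sigma$. For either sign of~$t$, the quotient
\[
\frac{\Per_K(E_t;\Omega)-\Per_K(E;\Omega)}{t}
\]
lies between the two numbers
\[
\int_0^1\int_\Sigma h_\sigma(\Phi_{\theta t}(p))\,J_{\theta t}(p)\,\xi(p)\,d\Haus_p\,d\theta,\qquad\sigma\in\{0,t\}.
\]
As~$t\to0$, both integrands converge almost everywhere to~$h_0(p)\xi(p)$, by~\eqref{eq: cont}. They are bounded in absolute value by~$C\,d(p)^{-s}$, by~\eqref{eq: domination}. By dominated convergence, $h_0\xi$ is integrable on~$\Sigma$ and both numbers tend to~$\int_\Sigma h_0\,\xi\,d\Haus$. In view of~\eqref{eq: cont}, this is the right-hand side of~\eqref{eq: main}.
\end{proof}

\begin{remark}\label{rem: infinite}
If~$\Omega$ is unbounded, $\Per_K(E;\Omega)$ may be infinite. The increment of the perimeter is then naturally defined as
\[
\frac12\int_{\R^n}K(z)\int_{\R^n}(e_{E_t}-e_E)(x,x+z)\,dx\,dz.
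\]
Applying~\eqref{eq: fixed z} to~$\phi_0$ and to~$\phi_t$ shows that, for small~$|t|$, this quantity is finite and lies between the outer terms of~\eqref{eq: sandwich}. By the proof above, its derivative at~$t=0$ is again the right-hand side of~\eqref{eq: main}.
\end{remark}

\end{document}
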